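\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{principle}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{principle}
\newtheorem*{principle}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\RCA}{\mathsf{RCA}_0}
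\newcommand{\ACA}{\mathsf{ACA}_0}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The finite intersection principle for the reals]{On the strength of the finite intersection principle for families indexed by reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite intersection principle ($F\IP$) and its $n$-wise variants are each equivalent to the well-ordering theorem. We show that these equivalences fail when the principles are restricted to the continuum. Assuming strongly compact cardinals, there is a model of $\ZF+\DC$ in which $F\IP$ holds for all families indexed by reals, and hence the lemmas of Zorn and Tukey hold for all sets of reals, but the reals cannot be well-ordered. There is also a model of $\ZF$ in which all the $n$-wise variants hold for such families, but there is no nonprincipal ultrafilter on $\omega$. Thus the hierarchy of intersection principles, which collapses in second-order arithmetic, does not collapse in third-order arithmetic. For families in $L(\R)$, both separations hold without large cardinals.
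\end{abstract}

\maketitle

\section{Introduction}

The maximality principles of set theory, such as Zorn's lemma and the Teichm\"uller--Tukey lemma, are equivalent over $\ZF$ to the well-ordering theorem (see Rubin and Rubin \cite{RR}). The proof of this equivalence is not local. A well-ordering of $X$ produces maximal subsets of $X$, but for the converse one applies the maximality principle to the collection of all well-orderings of subsets of $X$, which lies one type higher. It therefore makes sense to fix a type and ask how the equivalents of the axiom of choice compare there.

Dzhafarov and Mummert \cite{DM} did this at the lowest type, in the setting of reverse mathematics. They studied the principle $F\IP$, that each countable family of sets has a maximal subfamily with the finite intersection property, and the principles $\overline{D}_n\IP$, in which only $n$ sets at a time need to intersect. They showed that these are strictly weaker than $\ACA$, and asked whether $\overline{D}_n\IP$ implies $F\IP$. Following work of Diamondstone, Downey, Greenberg, and Turetsky \cite{DDGT}, the answer was shown to be yes by Cholak, Downey, and Igusa \cite{CDI}. Cintioli \cite{Cin} has recently obtained this collapse over $\RCA$ alone.

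For countable families the index set is already well-ordered, so what is being measured is comprehension. In this article we move up to the first type at which choice itself is at stake:

\begin{principle}[Finite intersection principle for the reals $(F\IP(\R))$]
Every family of sets of reals indexed by reals has a maximal subfamily with the finite intersection property.
\end{principle}

\noindent This is equivalent to Tukey's lemma for the reals. It yields Hamel bases, transcendence bases, Vitali sets, ultrafilters, maximal almost disjoint families, and any other set of reals that is obtained as a maximal set with a property of finite character. Does it yield a well-ordering of the reals?

Questions of this kind have been studied for particular maximal sets. Answering a question of Pincus and Prikry \cite{PP}, Beriashvili, Schindler, Wu, and Yu \cite{BSWY} showed that a Hamel basis does not give a well-ordering of the reals. Brendle, Castiblanco, Schindler, Wu, and Yu \cite{BCSWY} obtained a model of $\ZF+\DC$ with a Hamel basis and several other classical sets, but no such well-ordering. Horowitz and Shelah \cite{HS} treated transcendence bases, and Larson and Zapletal \cite{LZ} developed a general theory covering many classes of Borel examples. These arguments use the structure of the examples at hand. We treat all instances at once, including those that are defined from the solutions of other instances.

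We now make the statements precise. We identify the reals with $2^\omega$, and with the subsets of $\omega$.

\begin{definition}\
\begin{enumerate}
\item A \emph{family} is a function $\langle A_x : x \in X\rangle$, where $X$ and each $A_x$ are sets of reals. Its \emph{subfamilies} are its restrictions to subsets of $X$.
\item A family has the \emph{$\overline{D}_n$ intersection property} if any $n$ or fewer of its members have a common element. It has the \emph{finite intersection property} if this holds for every $n$.
\item For $n \geq 2$, $\overline{D}_n\IP(\R)$ asserts that every family has a maximal subfamily with the $\overline{D}_n$ intersection property.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{complex} is a nonempty collection $\Delta$ of finite sets of reals that is closed under subsets. A \emph{face} of $\Delta$ is a set of reals, possibly infinite, all of whose finite subsets are in $\Delta$. The complex has \emph{arity $n$} if a finite set is in $\Delta$ whenever all its subsets of size at most $n$ are.
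\end{definition}

Our main results are the following.

\begin{theorem}\label{thm_main}
Suppose there are uncountably many strongly compact cardinals. Then some generic extension has an inner model of $\ZF+\DC+F\IP(\R)$ in which the reals cannot be well-ordered.
\end{theorem}

\begin{theorem}\label{thm_hierarchy}
Suppose there are infinitely many strongly compact cardinals. Then some generic extension has an inner model of $\ZF$ in which $\overline{D}_n\IP(\R)$ holds for every $n$, but there is no nonprincipal ultrafilter on $\omega$. In particular, $F\IP(\R)$ fails there.
\end{theorem}

\noindent The sets of reals in these models give models of third-order arithmetic with full comprehension, so the same nonimplications hold over that theory. Thus the question of Dzhafarov and Mummert has the opposite answer one type up. We do not know whether the large cardinals are necessary. They are not needed for instances in $L(\R)$, which include all Borel and projective ones.

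\begin{theorem}\label{thm_definable}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with either of the following:
\begin{enumerate}
\item every complex in $L(\R)$ has a maximal face, and the reals cannot be well-ordered;
\item for a given $n$, every complex of arity $n$ in $L(\R)$ has a maximal face, and there is no nonprincipal ultrafilter on $\omega$.
\end{enumerate}
\end{theorem}

Several of our tools are borrowed. Forcing with small faces, and amalgamating copies of a condition that lie in mutually generic extensions, are central to \cite{BCSWY} and \cite{LZ}. Excluding ultrafilters by amalgamating more than two conditions is also in the spirit of \cite{LZ}, and goes back to Feferman's argument \cite{Fef} of flipping a Cohen real. The use of names as conditions is term forcing, and the copying step in Section~\ref{sec_compact} imitates the construction of heirs in model theory. The main new ingredient is Theorem~\ref{thm_small}, which gives amalgamation with no assumption on the complexes and survives iteration. We refer to Jech \cite{Jech} for background on forcing, ordinal definability, and large cardinals.

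\section{Basic implications and equivalences}

The following proposition allows us to work with complexes from now on.

\begin{proposition}\label{prop_complex}
Over $\ZF$, $F\IP(\R)$ holds if and only if every complex has a maximal face, and $\overline{D}_n\IP(\R)$ holds if and only if every complex of arity $n$ has a maximal face.
\end{proposition}

\begin{proof}
Given a family, the index sets of its subfamilies with the finite intersection property are the faces of a complex. For the $\overline{D}_n$ intersection property, they are the faces of a complex of arity $n$.

Conversely, given $\Delta$, let $A_x = \{s \in \Delta : x \in s\}$, with finite sets of reals coded as reals. A nonempty finite set $s$ is in $\Delta$ if and only if $\bigcap_{x \in s} A_x \neq \emptyset$. So the faces of $\Delta$ index exactly the subfamilies with the finite intersection property. If $\Delta$ has arity $n$, they also index exactly those with the $\overline{D}_n$ intersection property.
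\end{proof}

It follows that $F\IP(\R)$ implies $\overline{D}_{n+1}\IP(\R)$, which implies $\overline{D}_n\IP(\R)$. All of them follow from a well-ordering of the reals, by transfinite recursion.

\begin{proposition}\label{prop_consequences}
Over $\ZF$, $F\IP(\R)$ implies the following:
\begin{enumerate}
\item Zorn's lemma for partial orders on sets of reals;
\item if a vector space, a field, or a nonzero unital ring is a surjective image of the reals, then it has a basis, a transcendence basis, or a maximal ideal, respectively;
\item every equivalence relation on the reals has a transversal;
\item there is a nonprincipal ultrafilter on $\omega$;
\item there is an injection of $\omega_1$ into the reals.
\end{enumerate}
\end{proposition}

\begin{proof}
A property of finite character on a surjective image of the reals pulls back to a complex, and the image of a maximal face is a maximal set with the property. This gives (2) and (3). It gives (1) because an upper bound of a maximal chain is a maximal element. For (4), use the complex of finite sets of reals with infinite intersection. For (5), take a maximal partial injection from $\omega_1$ to the reals. It is either total or onto, and in the second case its domain is uncountable.
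\end{proof}

Part (5) uses only a projective complex of arity $2$. Since the balanced extensions of Solovay's model studied in \cite{LZ} contain no $\omega_1$-sequence of distinct reals, they cannot satisfy even the principles in Theorem~\ref{thm_definable}.

\begin{remark}
In \cite{DM}, the intersection properties refer only to collections of distinct sets, with exactly $n$ members in the case of $\overline{D}_n$. This makes no difference to our theorems. The subfamilies with those properties still correspond to the faces of a complex, of arity $n$ in the case of $\overline{D}_n$. And the family that yields an ultrafilter consists of distinct nonempty sets, once it is restricted to indices that are infinite subsets of $\omega$.
\end{remark}

\section{A model with maximal faces}\label{sec_model}

The plan is to add $\kappa$ Cohen reals, and then to add a generic maximal face for each complex that can be defined from reals and from faces already added. We add many copies of each face, and keep only the unindexed set of all of them. This ensures that a definition using a few faces learns nothing about the others.

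\subsection*{Construction}
We work over a model $V$ of $\ZFC$, and carry out four versions of one construction. Versions A and B are for Theorems \ref{thm_main} and~\ref{thm_hierarchy}. Versions A$'$ and B$'$ are for the two parts of Theorem~\ref{thm_definable}, and in version B$'$ a number $n$ is fixed.

In version A, let $\langle \mu_\alpha : \alpha<\omega_1\rangle$ be an increasing sequence of strongly compact cardinals. In version B, take such a sequence of length $\omega$. In versions A$'$ and B$'$, assume the continuum hypothesis and use only $\mu_0=\omega$ and $\mu_1=\omega_1$. Let $\kappa$ be a regular cardinal greater than $2^{\mu_\alpha}$ and $\mu_\alpha^{+\omega}$ for every $\alpha$.

We index the Cohen reals by a vector space $I$ of dimension $\kappa$. All vector spaces from now on are over the two-element field, and addition of reals is symmetric difference. Any linear injection into $I$ from a subspace of $I$ of size less than $\kappa$ extends to an element of $\GL(I)$.

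Let $\CC$ consist of the linear maps $p$ from a finite subspace $\dom p$ of $I$ to $2^{\ell}$, for some $\ell<\omega$ called the \emph{length} of $p$. A stronger condition has a larger domain and longer values. This is the forcing to add $\kappa$ Cohen reals. A generic $G$ gives an injective linear map $v \mapsto c_v$ from $I$ to $2^\omega$, and $G$ consists of the conditions that agree with this map. A \emph{real name} is a countable set $\dot y$ of pairs $(k,p)$ with $k\in\omega$ and $p \in \CC$. For a set $f$ of pairs $(p,\dot y)$, where $p\in\CC$ and $\dot y$ is a real name, we write
\[
f^G=\{\dot y^G : (p,\dot y)\in f \text{ and } p\in G\}.
\]
The \emph{support} of an object built from conditions of $\CC$ is the span of their domains. Such objects make sense over any vector space in place of $I$, and a linear injection defined on the support acts on them in the evident way.

Let $\Gamma$ be the set of pairs $\gamma=(\pi,t)$, where $\pi\in\GL(I)$ and $t\colon I\to 2^\omega$ is linear. Each such pair gives an automorphism of $\CC$, which preserves the length $\ell$ of $p$ and satisfies
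\[
(\gamma p)(\pi v)=p(v)+t(v)\res \ell.
\]
So $\gamma \dot c_v$ names $c_{\pi v}+t(v)$. These automorphisms form a group, and we identify $\GL(I)$ with the subgroup where $t=0$. The action of $\gamma$ on an object depends only on the restrictions of $\pi$ and $t$ to its support. We say $\gamma$ is \emph{trivial on} a subspace $J$ if $\pi$ is the identity and $t$ is zero on $J$.

We next define \emph{nodes}, each of which will receive one generic face. A node $z$ has a countable ordinal as its \emph{rank}, and a set $a(z)$ of nodes of smaller rank. A set $b$ of nodes is \emph{closed} if $a(z)\subseteq b$ for all $z\in b$. Its \emph{rank} is the least ordinal greater than the ranks of its members. A \emph{tag} is a triple $(z,p,\dot y)$, where $z$ is a node, $p\in\CC$, and $\dot y$ is a real name. For a set $q$ of tags, $q_z$ is the set of $(p,\dot y)$ with $(z,p,\dot y)\in q$, and $q\res b$ is the set of tags in $q$ whose node is in $b$. The group $\Gamma$ acts on tags through their last two coordinates.

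\begin{definition}\label{def_forcing}
The nodes and the posets $\PP_b$ are defined together by recursion on rank.
\begin{enumerate}
\item A \emph{node} is a triple $z=(a,\dot\Delta,i)$, where $a$ is a countable closed set of nodes, $\dot\Delta$ is a $\Gamma$-invariant $\PP_a\times\CC$-name for a complex, and $i<\kappa$. We write $a(z)=a$ and $\dot\Delta_z=\dot\Delta$, and call $i$ the \emph{copy number} of $z$. The rank of $z$ is that of $a$.
\item For $b$ closed, $\PP_b$ consists of the sets $q$ of fewer than $\kappa$ tags with nodes in $b$ such that for every $z\in b$, we have $q\res a(z)\in\PP_{a(z)}$ and
\[
(q\res a(z),1)\Vdash q_z^{\dot G}\text{ is a face of }\dot\Delta_z .
\]
It is ordered by reverse inclusion.
\end{enumerate}
In version A, all nodes are used. In version B, we use only those for which $a(z)$ is finite and, for some $n$, $\dot\Delta_z$ is forced to have arity $n$. In version A$'$, we use only those with $a(z)=\emptyset$. In version B$'$, we require in addition that $\dot\Delta_z$ be forced to have the fixed arity $n$.
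\end{definition}

\noindent We identify a name for a complex with the set of $(q,p,s)$ such that $s$ is a finite set of real names and $(q,p)$ forces $s$ into the complex. With this convention the nodes form a set, and we let $\PP$ be the corresponding poset. A closed set is \emph{admissible} if it is countable and, in version B, finite. An admissible set has a rank $\alpha$ for which $\mu_\alpha$ is defined.

The following facts are verified alongside the recursion.

\begin{lemma}\label{lem_basic}
Let $b$ be closed.
\begin{enumerate}
\item $\Gamma$ acts on $\PP_b$ by automorphisms.
\item The union of a chain of fewer than $\kappa$ conditions in $\PP_b$ is a condition.
\item If $q\in\PP$ and $r\in\PP_b$ with $r\supseteq q\res b$, then $q\cup r\in\PP$. Hence $\PP_b$ is a complete suborder of $\PP$, with projection $q\mapsto q\res b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we check the requirement at $z$ by induction on the rank of $z$. For (1), use the invariance of $\dot\Delta_z$. For (2), each finite subset of the union lies in a single member of the chain. For (3), the requirement at $z\in b$ is the same as for $r$. At $z\notin b$ we have $(q\cup r)_z=q_z$, and $(q\cup r)\res a(z)$ is a condition extending $q\res a(z)$.
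\end{proof}

Let $H\times G$ be generic for $\PP\times\CC$. By (2), $V[H]$ has no new subsets of $V$ of size less than $\kappa$. So cardinals up to $\kappa$ are preserved in $V[H][G]$, and every real there has a real name in $V$. For each node $z$, let $\Delta_z$ be the value of $\dot\Delta_z$, and put
\[
F_z=\Big(\bigcup H\Big)_z^G, \qquad \FF=\{F_z : z \text{ is a node}\}.
\]
The natural names for these sets are $\Gamma$-invariant.

Let $Q=2^\omega\cup\FF$ in version B, and $Q=(\mathrm{Ord}\cup\FF)^\omega$ in the other versions, as computed in $V[H][G]$. Our model $N$ is the class of sets that are hereditarily definable in $V[H][G]$ from ordinals, $\FF$, and finitely many members of $Q$.

\subsection*{Verification}
Since $Q$ is definable from $\FF$, the class $N$ is an inner model of $\ZF$. It contains every real and every $F_z$. Except in version B, countably many members of $Q$ can be coded by one. So in those versions $N$ is closed under $\omega$-sequences, and satisfies $\DC$.

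\begin{lemma}\label{lem_maximal}
For every node $z$, the set $F_z$ is a maximal face of $\Delta_z$.
\end{lemma}

\begin{proof}
Any finitely many members of $F_z$ come from a single condition in $H$, so $F_z$ is a face. Suppose $F_z\cup\{\dot y^G\}$ is a face, and let $(q,p)\in H\times G$ force this. Let $r\leq q$ be arbitrary. Arguing separately for $p\in\dot G$ and for $p\notin\dot G$, we see that $(r,1)$ forces $(r_z\cup\{(p,\dot y)\})^{\dot G}$ to be a face of $\dot\Delta_z$. This is an absolute statement about $\PP_{a(z)}\times\CC$-names, so $(r\res a(z),1)$ already forces it. The requirements at the other nodes are preserved as in Lemma~\ref{lem_basic}(3). Hence $r\cup\{(z,p,\dot y)\}$ is a condition. By genericity this tag is in $\bigcup H$, and so $\dot y^G\in F_z$.
\end{proof}

\begin{lemma}\label{lem_normal}
Every set in $N$ is definable in $V[H][G]$ from $\FF$, a real, and the value of a $\Gamma$-invariant $\PP_a\times\CC$-name, for some admissible $a$.
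\end{lemma}

\begin{proof}
In version B, let $a$ be the closure of a finite set of nodes whose faces include those used in the definition. In the other versions, note that $\CC$ has the countable chain condition and $V[H]$ has no new countable subsets of $V$. So a countable set of ordinals and nodes in $V[H][G]$ is covered by one in $V$. A member of $Q$ is therefore definable from a real, an $\omega$-sequence of ordinals in $V$, and a sequence $\langle F_{z_k} : k\in\omega\rangle$ with $\langle z_k : k\in\omega\rangle\in V$. Let $a$ be the closure of the $z_k$.
\end{proof}

Let $a$ be admissible and let $J$ be a countable subspace of $I$. Say that a statement $\varphi$ of the forcing language for $\PP\times\CC$ is \emph{based on $(a,J)$} if each of its parameters is either $\dot\FF$, or a $\PP_a\times\CC$-name fixed by every $\gamma\in\Gamma$ that is trivial on $J$.

\begin{lemma}\label{lem_homog}
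If $\varphi$ is based on $(a,J)$ and $(q,p)\Vdash\varphi$, then $(q\res a,p)\Vdash\varphi$.
\end{lemma}

\begin{proof}
Suppose instead that $(q',p')\leq(q\res a,p)$ forces $\neg\varphi$. Choose closed sets $b,b'\supseteq a$ of size less than $\kappa$ with $q\in\PP_b$ and $q'\in\PP_{b'}$.

For each pair $(d,\dot\Delta)$ that begins a node, choose a permutation $g_{d,\dot\Delta}$ of $\kappa$ as follows. It fixes each $i$ with $(d,\dot\Delta,i)\in a$. It sends each $i$ with $(d,\dot\Delta,i)\in b\setminus a$ to an ordinal that is not the copy number of any node in $b'$. By recursion on rank, define
\[
\theta(d,\dot\Delta,i)=(\theta[d],\theta\dot\Delta,g_{d,\dot\Delta}(i)).
\]
Here $\theta$ acts on tags through their nodes, and thereby on conditions and names. Inductively, $\theta$ permutes the nodes of each rank, maps $\PP_d$ isomorphically onto $\PP_{\theta[d]}$, and commutes with $\Gamma$. So it induces an automorphism of $\PP$.

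This automorphism sends $\dot F_z$ to $\dot F_{\theta z}$, and so fixes $\dot\FF$. It also fixes $a$ pointwise. Hence $(\theta q,p)\Vdash\varphi$. By choice of the permutations, $(\theta q)\res b'=q\res a\subseteq q'$. So $\theta q\cup q'$ is a condition by Lemma~\ref{lem_basic}(3), and together with $p'$ it forces both $\varphi$ and $\neg\varphi$.
\end{proof}

\begin{proposition}\label{prop_faces}
In $N$, the following complexes have maximal faces:
\begin{itemize}
\item in version A, all complexes;
\item in version B, all complexes of finite arity;
\item in version A$'$, all complexes in $L(\R)$;
\item in version B$'$, all complexes of arity $n$ in $L(\R)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Delta$ be such a complex, of arity $n$ in versions B and B$'$. By Lemma~\ref{lem_normal}, it is defined from $\FF$, a real $r$, and the value of an invariant $\PP_a\times\CC$-name. If $\Delta\in L(\R)$, then it is definable from a real and an ordinal, and we take $a=\emptyset$.

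We first remove the real parameter. For each real $x$, let $\Delta^x$ be the set given by the same definition with $x$ in place of $r$, provided that this is a complex (of arity $n$, in versions B and B$'$). Otherwise let $\Delta^x=\{\emptyset\}$. Let $\Delta^*$ consist of the finite sets $s$ such that $\{y : x\oplus y\in s\}\in\Delta^x$ for every $x$. Then $\Delta^*$ is a complex, of arity $n$ in versions B and B$'$, and it is defined without $r$.

Let $\dot\Delta$ be the set of $(q,p,s)$ such that $q\in\PP_a$ and $(q,p)\Vdash s\in\Delta^*$. This set is $\Gamma$-invariant, and by Lemma~\ref{lem_homog} it is a $\PP_a\times\CC$-name for $\Delta^*$. So $z=(a,\dot\Delta,0)$ is a node. By Lemma~\ref{lem_maximal}, $F_z$ is a maximal face of $\Delta^*$. Therefore $\{y : r\oplus y\in F_z\}$ is a maximal face of $\Delta$, and it belongs to $N$.
\end{proof}

\section{Connections with strong compactness}\label{sec_compact}

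Conditions in $\PP$ may have any size less than $\kappa$, so in principle a generic face could attach a different long structure to each Cohen real. In this section we show that this does not happen:

\begin{theorem}\label{thm_small}
Let $a$ be admissible of rank $\alpha$, and let $\varphi$ be based on $(a,J)$. If $(q,p)\Vdash\varphi$, then there is a $w\in\PP_a$ with $w\subseteq q$ and $|w|\leq\mu_\alpha$ such that $(w,p)\Vdash\varphi$.
\end{theorem}

To motivate the proof, suppose first that $a$ has rank $1$. Then a set of tags is a condition as soon as its finite subsets are. Let $w$ be a small part of $q$ that contains a copy of every finite configuration in $q$, and let $r$ be any extension of $w$, moved away from $q$ by an automorphism. A finite conflict between $r$ and $q$ could be copied to a conflict between $r$ and $w$. So $r$ is compatible with $q$, and $w$ forces whatever $q$ does.

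At higher ranks, being a condition no longer has finite character. A finite set of tags at $z$ must be backed by further tags at the nodes in $a(z)$. By induction there is a bound on the number of tags needed for this, and strong compactness lets us choose all of them coherently. The copying argument then goes through with ``finite'' replaced by ``of size less than $\mu_\alpha$.''

\begin{proof}[Proof of Theorem~\ref{thm_small}]
We proceed by induction on $\alpha$. By Lemma~\ref{lem_homog}, we may assume that $q\in\PP_a$. This settles the case $\alpha=0$. Assume $\alpha>0$ and write $\mu=\mu_\alpha$. Note that $\mu$ is uncountable and $\mu^{<\mu}=\mu$.

Let $z\in a$ have rank $\beta$, and let $f$ be a finite set of pairs $(p',\dot y)$. Call $w$ a \emph{witness for $f$ at $z$} if
\[
w\in\PP_{a(z)},\qquad |w|\leq\mu_\beta,\qquad\text{and}\qquad (w,1)\Vdash f^{\dot G}\in\dot\Delta_z .
\]
This notion is invariant under $\Gamma$. We extend it to $w$ and $f$ over an arbitrary vector space, by requiring that a linear injection of their joint support into $I$ carry them to a pair as above. By invariance, the choice of injection does not matter. A set $S$ of tags with nodes in $a$, over any vector space, is \emph{witnessed} if for every $z\in a$ and finite $f\subseteq S_z$, some subset of $S$ is a witness for $f$ at $z$.

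\begin{claim}\label{claim_witness}
A set $S$ of fewer than $\kappa$ tags over $I$, with nodes in $a$, belongs to $\PP_a$ if and only if it is witnessed.
\end{claim}

\begin{proof}
The statement $f^{\dot G}\in\dot\Delta_z$ is based on $(a(z),\supp f)$. So if $S\in\PP_a$, then $S$ is witnessed by the inductive hypothesis. Conversely, suppose $S$ is witnessed. By induction on the rank of $z$, the set $S\res a(z)$ is a condition. It extends a witness for each finite subset of $S_z$, so the requirement at $z$ holds.
\end{proof}

\begin{claim}\label{claim_compact}
Let $S$ be a set of fewer than $\kappa$ tags over $I$. If every subset of $S$ of size less than $\mu$ is contained in a member of $\PP_a$, then so is $S$.
\end{claim}

\begin{proof}
If $\alpha=1$, then $a(z)=\emptyset$ for all $z\in a$, and $S$ is itself a condition. This covers versions A$'$ and B$'$. So assume that $\mu$ is strongly compact and $|S|\geq\mu$.

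Let $j\colon V\to M$ be the ultrapower by a fine $\mu$-complete ultrafilter on the subsets of $S$ of size less than $\mu$. Then $j$ fixes all ordinals below $\mu$, and $M$ is closed under sequences of length less than $\mu$. Moreover, $j[S]$ is contained in a subset of $j(S)$ that has size less than $j(\mu)$ in $M$. By elementarity, $j[S]\subseteq r$ for some $r\in j(\PP_a)$. As $a$ is countable, $j(a)=j[a]$. Identifying $j(z)$ with $z$, we regard $r$ as a set of tags over the vector space $j(I)$, with nodes in $a$. Tags are countable objects, so $j[S]$ is then the image of $S$ under the linear injection $j\res I$.

We check that $r$ is witnessed. Let $z\in a$ have rank $\beta$, and let $f\subseteq r_z$ be finite. By Claim~\ref{claim_witness} in $M$, some $w\subseteq r$ is a witness for $f$ in the sense of $M$. In particular, $|w|\leq j(\mu_\beta)=\mu_\beta<\mu$. Let $(w_0,f_0)$ be a linear copy of $(w,f)$ over $I$. As it has size less than $\mu$, its image under $j$ is its pointwise image. So $j(w_0,f_0)$ is a linear copy of $(w,f)$, by a map that lies in $M$. By invariance in $M$, $j(w_0)$ is a witness for $j(f_0)$ there. By elementarity, $w_0$ is a witness for $f_0$, as required.

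Closing $j[S]$ under a choice of witnesses gives a witnessed set $r'\subseteq r$ of size less than $\kappa$. Choose a linear injection of $\supp r'$ into $I$ that inverts $j$ on $\supp S$. The image of $r'$ is a witnessed set containing $S$, and it is a condition by Claim~\ref{claim_witness}.
\end{proof}

We now complete the proof of the theorem. Enlarge $J$ so that it contains $\dom p$. Let $\MM$ be an elementary submodel of a sufficiently large $H(\chi)$, of size $\mu$ and closed under sequences of length less than $\mu$. We take $\MM$ to contain $I$, $J$, $a$, $\PP_a$, $q$, and all ordinals up to and including $\mu$. Put
\[
K=I\cap\MM,\qquad w=q\cap\MM .
\]
Then $K$ is a subspace of dimension $\mu$ containing $J$, and $w$ consists of the tags of $q$ with support in $K$. Each finite subset of $w_z$ lies in $\MM$. By elementarity it has a witness inside $q$ that lies in $\MM$, and this witness is a subset of $\MM$. So $w\in\PP_a$ by Claim~\ref{claim_witness}.

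Seeking a contradiction, suppose $(r,p')\leq(w,p)$ forces $\neg\varphi$. By Lemma~\ref{lem_homog}, we may assume $r\in\PP_a$. An element of $\GL(I)$ that is the identity on $K$ fixes $w$, $p$, and $\varphi$. After applying a suitable one to $(r,p')$, we may also assume that
\begin{equation}\label{eq_indep}
(\supp q+K)\cap(\supp r+K)=K .
\end{equation}
It suffices to show that $q\cup r$ is contained in a condition, since that condition and $p'$ would force both $\varphi$ and $\neg\varphi$. By Claim~\ref{claim_compact}, we need only consider $y\cup y'$, where $y\subseteq q$ and $y'\subseteq r$ have size less than $\mu$. Let
\[
K_0=(\supp y+\supp y')\cap K,\qquad Y=\supp y+K_0,\qquad Y'=\supp y'+K_0 .
\]
These spaces have size less than $\mu$. We have $Y'\cap K=K_0$, and by \eqref{eq_indep} also $Y\cap Y'=K_0$.

Fix a linear injection $\tau\colon Y\to K$ that is the identity on $K_0$. The sets $\tau Y$, $\tau y$, and $K_0$ are in $\MM$ by closure. There is a linear injection of $\tau Y$ into $I$ that is the identity on $K_0$ and carries $\tau y$ into $q$, namely $\tau^{-1}$. So there is such an injection in $\MM$. Composing it with $\tau$, we obtain a linear injection $\sigma\colon Y\to K$ that is the identity on $K_0$ and satisfies $\sigma y\subseteq w$.

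Since $Y\cap Y'=K_0$, the map $\sigma$ extends to a linear map on $Y+Y'$ that is the identity on $Y'$. This extension is injective, because $\sigma Y\cap Y'\subseteq K\cap Y'=K_0$. So it extends further to some $\pi\in\GL(I)$. Now
\[
\pi(y\cup y')=\sigma y\cup y'\subseteq w\cup r=r .
\]
Hence $y\cup y'$ is contained in the condition $\pi^{-1}r$, as desired.
\end{proof}

\section{Relationships with other principles}

We use Theorem~\ref{thm_small} to show that certain sets are missing from $N$. The first argument is a count of isomorphism types.

\begin{proposition}\label{prop_nowo}
In each version, the reals cannot be well-ordered in $N$.
\end{proposition}

\begin{proof}
Otherwise $N$ contains an injection $\iota$ of the reals into the ordinals. Fix a definition of $\iota$ as in Lemma~\ref{lem_normal}. Let $a$ be the admissible set involved, $\alpha$ its rank, and $J$ the support of a real name for the real parameter.

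For $v\in I$ and an ordinal $\eta$, let $\varphi_{v,\eta}$ say that this definition yields a function sending $\dot c_v$ to $\eta$. This statement is based on $(a,J+\langle v\rangle)$. In $V$, let $E$ be the set of $\eta$ such that $(w,p)\Vdash\varphi_{v,\eta}$ for some $v$, some $p$, and some $w\in\PP_a$ of size at most $\mu_\alpha$. By Theorem~\ref{thm_small}, $\iota(c_v)\in E$ for all $v\in I$.

A triple $(w,p,v)$ forces $\varphi_{v,\eta}$ for at most one $\eta$. This ordinal is unchanged when the triple is moved by an element of $\GL(I)$ that is the identity on $J$. By such an element, any triple can be moved into one fixed subspace of dimension $\mu_\alpha$. As $a$ is countable, there are at most $2^{\mu_\alpha}$ triples supported in that subspace. So $|E|\leq 2^{\mu_\alpha}<\kappa$ in $V$. But the $c_v$ are $\kappa$ distinct reals, and $\kappa$ is still a cardinal in $V[H][G]$. Thus $\iota$ is not injective.
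\end{proof}

The second argument exploits bounded arity. If a condition is built in finitely many layers from complexes of bounded arity, then each of its requirements involves only boundedly many of its parts. We can therefore impose a long linear relation among Cohen reals that none of the requirements detects. An ultrafilter, however, detects linear relations of every length.

We need Kuratowski's free set theorem \cite{Kur}, in the following form. Let $\mu$ be an infinite cardinal, let $m\geq1$, and let $X$ have size at least $\mu^{+m}$. Suppose $g$ assigns a set of size at most $\mu$ to each $(m-1)$-element subset of $X$. Then $X$ has an $m$-element subset $E$ such that $v\notin g(E\setminus\{v\})$ for every $v\in E$.

\begin{proposition}\label{prop_noultra}
In versions B and B\/$'$, there is no nonprincipal ultrafilter on $\omega$ in $N$.
\end{proposition}

\begin{proof}
Suppose $\UU\in N$ is one, and fix a definition of it as in Lemma~\ref{lem_normal}. Let $a$ be the admissible set involved, and let $J$ be the support of a real name for the real parameter. In these versions, the rank $h$ of $a$ is finite. Also, there is an $n\geq2$ such that $\dot\Delta_z$ is forced to have arity $n$ for every $z\in a$. Let $\mu=\mu_h$, and fix an even number $m>n^h$.

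Let $\mathcal B\in V$ be a basis of $I$. For $v\in\mathcal B$, let $\varphi_v$ say that the definition yields a nonprincipal ultrafilter containing $\dot c_v$, or one not containing $\dot c_v$, whichever is true. By Theorem~\ref{thm_small}, $\varphi_v$ is forced by some $(w_v,p_v)\in H\times G$ with $w_v\in\PP_a$ and $|w_v|\leq\mu$. Choose $X\subseteq\mathcal B$ of size $\kappa$ on which three things are constant: the length $\ell$ of $p_v$, the string $c_v\res\ell$, and whether $c_v\in\UU$.

Working in $V[H]$, use Claim~\ref{claim_witness} to choose a witness $w(z,f)\subseteq\bigcup H$ for each $z\in a$ and each $f\subseteq(\bigcup H)_z$ of size at most $n$. For finite $E\subseteq X$, let $S_E$ be the least set of tags such that:
\begin{itemize}
\item $w_v\subseteq S_E$ for all $v\in E$;
\item $w(z,f)\subseteq S_E$ whenever $z\in a$ and $f\subseteq (S_E)_z$ has size at most $n$.
\end{itemize}
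This set lies in $V[H]$ and has size at most $\mu$, so it lies in $V$. Let $W_E$ be the span of $J$, $E$, $\supp S_E$, and the domains of the $p_v$ for $v\in E$. Both $S_E$ and $W_E$ increase with $E$.

Let $g(E)$ be the set of members of $\mathcal B$ that occur in the expansion of some vector in $W_E$. Applying Kuratowski's theorem in $V[H][G]$, we obtain an $m$-element set $E^*\subseteq X$ with $v\notin g(E^*\setminus\{v\})$ for all $v\in E^*$. Put $u=\sum_{v\in E^*}v$. Then
\begin{equation}\label{eq_free}
u\notin W_E\quad\text{for every proper subset $E$ of $E^*$.}
\end{equation}

\begin{claim}\label{claim_local}
If $z\in a$ and $f\subseteq(S_{E^*})_z$ has size at most $n$, then $f\subseteq (S_E)_z$ and $w(z,f)\subseteq S_E$ for some proper subset $E$ of $E^*$.
\end{claim}

\begin{proof}
We show by downward induction on $\beta<h$ that each tag of $S_{E^*}$ whose node has rank $\beta$ lies in $S_E$ for some $E\subseteq E^*$ with $|E|\leq n^{h-1-\beta}$. If the tag is in some $w_v$, take $E=\{v\}$. Otherwise it is in some $w(z',f')$, where $z'$ has rank $\beta'>\beta$ and $f'\subseteq(S_{E^*})_{z'}$ has size at most $n$. Take the union of the sets given by the inductive hypothesis for the members of $f'$. It has size at most $n\cdot n^{h-1-\beta'}\leq n^{h-1-\beta}$.

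It follows that the given $f$ is contained in $(S_E)_z$ for some $E\subseteq E^*$ with $|E|\leq n^h<m$. Then $w(z,f)\subseteq S_E$ by definition.
\end{proof}

Let $e=\omega\setminus\ell$. Since $u\notin J$, there is a linear functional $\lambda\in V$ on $I$ that vanishes on $J$ and has $\lambda(u)=1$. Define linear maps $\rho\colon I\to I$ and $t\colon I\to2^\omega$ by
\[
\rho(x)=x+\lambda(x)u,\qquad t(x)=\lambda(x)e .
\]
The kernel of $\rho$ is $\{0,u\}$. So by \eqref{eq_free}, for each proper subset $E$ of $E^*$ there is a $\pi_E\in\GL(I)$ that agrees with $\rho$ on $W_E$. Let $\gamma_E=(\pi_E,t)\in\Gamma$. Each $\gamma_E$ is trivial on $J$, and any two of them act in the same way on the tags common to their sets $S_E$. Let
\[
S'=\bigcup_{E\subsetneq E^*}\gamma_E S_E .
\]

We check that $S'\in\PP_a$, by induction on the rank of $z\in a$. Let $f'\subseteq S'_z$ have size at most $n$, and let $f$ consist of one preimage of each of its members. Take $E$ as in Claim~\ref{claim_local}. Then $\gamma_E f=f'$, so $\gamma_E w(z,f)$ is a witness for $f'$ contained in $S'\res a(z)$. Since $\dot\Delta_z$ is forced to have arity $n$, it follows that $(S'\res a(z),1)$ forces $(S'_z)^{\dot G}$ to be a face.

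For $v\in E^*$, write $\gamma_v$ for $\gamma_{\{v\}}$. Since $m$ is even and the strings $c_v\res\ell$ for $v\in E^*$ are equal, $c_u\res\ell$ is zero. So is $e\res\ell$. Thus for $x\in\dom p_v$ we have
\[
(\gamma_v p_v)(\rho x)=c_x\res\ell=c_{\rho x}\res\ell ,
\]
and therefore $\gamma_v p_v\in G$. Let $p$ be a common extension of these $m$ conditions.

The condition $(S',p)$ extends $\gamma_v(w_v,p_v)$ for each $v\in E^*$. So it forces that our definition yields a nonprincipal ultrafilter, and that the reals $c_{\rho v}+t(v)$ for $v\in E^*$ are either all in it or all outside it. As $m$ is even, their symmetric difference is forced to be outside the ultrafilter. But that symmetric difference is
\[
c_{\rho u}+t(u)=c_0+e=e,
\]
which is cofinite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main}, \ref{thm_hierarchy}, and~\ref{thm_definable}]
In version A, the model $N$ satisfies $\ZF+\DC$. It satisfies $F\IP(\R)$ by Propositions \ref{prop_complex} and~\ref{prop_faces}, and it has no well-ordering of the reals by Proposition~\ref{prop_nowo}. This proves Theorem~\ref{thm_main}.

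In version B, $N$ satisfies every $\overline{D}_n\IP(\R)$ by Propositions \ref{prop_complex} and~\ref{prop_faces}. It has no nonprincipal ultrafilter on $\omega$ by Proposition~\ref{prop_noultra}, so $F\IP(\R)$ fails by Proposition~\ref{prop_consequences}. This proves Theorem~\ref{thm_hierarchy}.

Versions A$'$ and B$'$ can be carried out over $L$. In both, $N$ satisfies $\ZF+\DC$ and has the same $L(\R)$ as $V[H][G]$. Theorem~\ref{thm_definable} now follows from Propositions \ref{prop_faces}, \ref{prop_nowo}, and~\ref{prop_noultra}.
\end{proof}

Strong compactness was used only in Claim~\ref{claim_compact}, and only for sets of nodes of rank greater than $1$. The proof of Proposition~\ref{prop_noultra} needs a number of layers that is finite, which is why we do not obtain $\DC$ in Theorem~\ref{thm_hierarchy}. It also imposes only long linear relations, so it does not distinguish one finite arity from the next. This leaves the following questions.

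\begin{question}\
\begin{enumerate}
\item Can the large cardinals be removed from Theorems \ref{thm_main} and~\ref{thm_hierarchy}?
\item Does $\overline{D}_2\IP(\R)$ imply $F\IP(\R)$ over $\ZF+\DC$?
\item Does $\overline{D}_n\IP(\R)$ imply $\overline{D}_{n+1}\IP(\R)$ over $\ZF$, for some $n$?
\end{enumerate}
\end{question}

\end{document}
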